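\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}\newcommand{\bH}{\overline H}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\UConf}{UConf}\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Tri}{Tri}

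\begin{document}

\title{Integral cohomology of the universal smooth cubic surface away from 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the universal smooth cubic surface, and of the moduli stack of pointed cubic surfaces, with coefficients in $\ZZ[1/2]$. The odd torsion of the universal surface consists of eight copies of $\ZZ/3$ and four copies of $\ZZ/5$. We also show that Das's description of its rational cohomology holds over a commutative ring if and only if $30$ is invertible in that ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\PP^{19}$ be the space of smooth complex cubic surfaces in $\PP^3$, and let
\[\pi\colon U=\{(S,p)\in M\times\PP^3 : p\in S\}\longrightarrow M\]
be the universal family. The group $G=\PGL(4,\CC)$ acts on both spaces. Write $\eta\in H^2(U;\ZZ)$ for the pullback of the hyperplane class. For a commutative ring $k$, consider the map
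\[\Phi_k\colon \bigoplus_{j=0}^2H^{*-2j}(M;k)\to H^*(U;k),\qquad (x_0,x_1,x_2)\mapsto\sum_j\eta^j\pi^*x_j.\]

By work of Vassiliev \cite{Vas} and Peters--Steenbrink \cite{PS}, an orbit map $G\to M$ is an isomorphism on rational cohomology. Das \cite{Das} proved that $\eta^3=0$ rationally and that $\Phi_\QQ$ is an isomorphism. Bergvall and Gounelas \cite{BG} then found the rational cohomology of the moduli space of marked cubic surfaces, from which Das \cite{Das2} obtained that of all fiber powers of $U$. For hypersurfaces of large degree there are stable computations \cite{Ban,AD} and an integral h-principle \cite{Aum}, whose ranges leave cubics essentially untouched. Gorinov and Konovalov \cite{GK} computed the effect of orbit maps on integral linking classes. As far as we know, the odd torsion in $H^*(U;\ZZ)$ has not been computed before. Our main result determines all of it.

\begin{theorem}[Cohomology away from $2$]\label{main}
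For every $i$ we have $H^i(U;\ZZ[1/2])\cong\ZZ[1/2]^{b_i}\oplus T_i$, where
\[\sum_i b_it^i=(1+t^3)(1+t^5)(1+t^7)(1+t^2+t^4)\]
and the non-zero groups $T_i$ are as follows.
\begin{center}\small
\begin{tabular}{c*{10}{c}}
\toprule
$i$&5&6&9&10&11&12&13&14&17&18\\
\midrule
$T_i$&$\ZZ/3$&$\ZZ/15$&$\ZZ/5$&$\ZZ/3$&$\ZZ/15$&$\ZZ/3$&$\ZZ/3$&$\ZZ/5$&$\ZZ/3$&$\ZZ/3$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

We also find the exact range of coefficients in which Das's theorem holds.

\begin{theorem}[Optimal coefficients]\label{sharp}
The map $\Phi_k$ is an isomorphism if and only if $30$ is invertible in $k$. In that case $\eta^3=0$, an orbit map induces $H^*(M;k)\cong H^*(G;k)$, and as rings
\[H^*(U;k)\cong\Lambda_k[\alpha_3,\alpha_5,\alpha_7]\otimes k[\eta]/(\eta^3),\qquad\deg\alpha_i=i.\]
\end{theorem}

We do not determine the $2$-primary torsion. It is non-zero: the discriminant is irreducible of degree $32$ and the fibers of $\pi$ are simply connected, so $H_1(U;\ZZ)=H_1(M;\ZZ)=\ZZ/32$. Thus the torsion primes of $U$ are exactly $2$, $3$ and $5$.

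As in \cite{Das}, the main tool is Vassiliev's resolution of the discriminant. Several strata that are rationally invisible now contribute. To control them we work equivariantly and compare the resolution with a Koszul complex. The remaining extensions are then forced by the fact that the class of the discriminant vanishes on its complement. Section \ref{casework} carries out this computation, and Section \ref{incidence} deduces the theorems from it. The proofs do not use the rational results quoted above.

\subsection{Applications: the moduli stack and the monodromy representation}

\subsubsection*{The moduli stack}
Let $\cU=[U/G]$ be the moduli stack of smooth cubic surfaces with a point. Rationally it has the cohomology of $\PP^2$ \cite{Das}. Let $c_1,c_2$ be the Chern classes of the bundle on $\cU$ with fiber $T_pS$, and put $\eta=c_1$ and $f=c_2-3c_1^2$. The following is proved in Section \ref{proofs}.

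\begin{corollary}\label{stack}
As a graded module over $\ZZ[1/2][f]$,
\[H^*(\cU;\ZZ[1/2])\cong\frac{\ZZ[1/2][\eta,f]}{(3f,\,45\eta^3)}\oplus\FF_3[\eta,f]\,\kappa_9\oplus\FF_3[f]\,\tau_5\oplus\FF_3[f]\,\tau_6,\]
where subscripts are degrees. The first summand is the subring generated by $\eta$ and $f$.
\end{corollary}

\subsubsection*{Monodromy}
Let $\mathbb L$ be the local system on $M$ with fiber $\eta^\perp\subset H^2(S;\ZZ)$, the $E_6$ lattice. Its rational cohomology vanishes \cite{Das}.

\begin{corollary}
The groups $H^*(M;\ZZ[1/6])$ are torsion-free. The group $H^i(M;\mathbb L[1/6])$ is $\ZZ/5$ for $i=4,7,9,12$ and is zero otherwise.
\end{corollary}

\begin{proof}
Since $\eta^2$ has degree $3$ on each fiber, the classes $1,\eta,\eta^2$ and integration along the fiber split $R\pi_*\ZZ[1/6]$ into three shifted constant sheaves and a shift of $\mathbb L[1/6]$. So over $\ZZ[1/6]$,
\[H^i(U)\cong H^i(M)\oplus H^{i-2}(M)\oplus H^{i-4}(M)\oplus H^{i-2}(M;\mathbb L).\]
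The last summand is finite by Theorem \ref{sharp}. Torsion in $H^i(M)$ would give torsion in degrees $i$, $i+2$ and $i+4$ of $H^*(U)$, but $\{6,9,11,14\}$ contains no such triple. Now apply Theorem \ref{main}.
\end{proof}

\section{Cohomology of the incidence variety}\label{incidence}

\subsection{Definitions and setup}

Coefficients are $R=\ZZ[1/2]$ unless indicated. Write $\CC^4=\CC\oplus W$ and $W=T\oplus N$, with $\dim T=2$ and $\dim N=1$. Let $w$ and $x$ be coordinates on the summands $\CC$ and $N$. Let $p\in\PP^3$ be the point given by the summand $\CC$, and let $\Theta$ be the plane $x=0$. A cubic surface that is smooth at $p$ with tangent plane $\Theta$ has a unique equation
\[F=w^2x+wF_2+F_3,\qquad F_j\in\Sym^jW^*.\]
These equations form an affine space $\Pi\cong\CC^{16}$. Let $Y\subset\Pi$ be the open set of smooth ones. (Banerjee \cite{Ban} also fixes the derivative at the marked point.)

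Let $G_0\subset G$ be the stabilizer of $(p,\Theta)$. Then $U=G\times_{G_0}Y$. The Levi subgroup $K=\GL(T)\times\GL(N)$ of $G_0$ acts on $\Pi$ as on $(\Sym^2W^*\oplus\Sym^3W^*)\otimes N$. We have
\[U\simeq G\times_KY,\qquad H^*(\cU)=H^*_G(U)=H^*_K(Y).\]

Put $A=H^*(BK)=R[a_1,a_2,\nu]$, where $a_i=c_i(T)$ and $\nu=c_1(N)$. Define elements of $A$ by
\begin{align*}
\eta&=(a_1+\nu)/4,& f&=a_2-6\eta^2+4\eta\nu-\nu^2,\\
r&=\nu-3\eta=(\nu-3a_1)/4,& g&=4\eta^3-6\eta^2\nu+4\eta\nu^2-\nu^3.
\end{align*}
Then $A=R[\eta,f,r]$, and modulo $r$,
\begin{equation}\label{modr}
a_1\equiv\eta,\qquad \nu\equiv3\eta,\qquad f\equiv a_2-3\eta^2,\qquad g\equiv-5\eta^3.
\end{equation}
We will see that $r=0$ in $H^*_K(Y)$, so this notation agrees with that of Corollary \ref{stack}.

The space $G/K$ is homotopy equivalent to the bundle of planes in $T\PP^3$, and $W$ induces on it the pullback of $T\PP^3$. Hence $\eta$ restricts to the hyperplane class. From $c(T)(1+\nu)=(1+\eta)^4$ and the projective bundle formula we get
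\begin{equation}\label{flag}
H^*(G/K)=A/(f,g,\eta^4).
\end{equation}

We work in the derived category of modules over the $E_\infty$-algebra of cochains $\cA=C^*(BK)$. For a non-zero homogeneous $y\in A$, let $\cA/y$ be the cone of multiplication by $y$. For a module $\cN$ put
\[\cN/(y_1,\dots,y_n)=\cN\otimes_\cA\cA/y_1\otimes_\cA\dots\otimes_\cA\cA/y_n.\]
Say that $y$ is \emph{null} on $\cN$ if multiplication by $y$ is null-homotopic. The null elements generate an ideal all of whose homogeneous elements are null, and they remain null after tensoring with any module. We use the following facts.
\begin{itemize}
\item Up to equivalence, $\cN/y$ is unchanged if $y$ is multiplied by a unit or altered by a null element. If $y$ is null, then $\cN/y\simeq\cN\oplus\cN[1-\deg y]$.
\item The element $y$ is null on $\cA/y$, because the obstruction lies in $H^{\rm odd}(\cA/y)=0$.
\item If $y$ vanishes in the cohomology of an $\cA$-algebra, then $y$ is null on that algebra.
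\end{itemize}

\begin{lemma}\label{basechange}
$C^*(U)\simeq C_K^*(Y)/(f,g,\eta^4)$.
\end{lemma}

\begin{proof}
Since $BK$ is simply connected, the Eilenberg--Moore theorem gives $C^*(U)\simeq C_K^*(Y)\otimes_\cA C^*(G/K)$. By \eqref{flag}, the unit of $C^*(G/K)$ extends over each of $\cA/f$, $\cA/g$ and $\cA/\eta^4$. The product of these extensions is a map $\cA/(f,g,\eta^4)\to C^*(G/K)$. It is an equivalence because $f,g,\eta^4$ is a regular sequence.
\end{proof}

\subsection{Proofs of the theorems and the role of the resolution}\label{proofs}

The outcome of Section \ref{casework} is the following statement.

\begin{proposition}\label{key}
Let $\cK=\cA/(r,3f,45\eta^3)$. There is an exact triangle of $\cA$-modules
\[\cK\to C_K^*(Y)\to\cT\]
whose first map sends $1$ to $1$, and $H^*(\cT)=\FF_3[f]\tau_5\oplus\FF_3[f]\tau_6$, with $\eta$ and $\nu$ acting by zero.
\end{proposition}

In particular $r$ is null on $C_K^*(Y)$.

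\begin{proof}[Proof of Corollary \ref{stack}]
The cohomology of $\cA/(r,3f)$ is $R[\eta,f]/(3f)$. The kernel of $45\eta^3$ on this ring is $f\,\FF_3[\eta,f]$. Therefore
\[H^*(\cK)=R[\eta,f]/(3f,45\eta^3)\oplus\FF_3[\eta,f]\kappa_9.\]
In particular $H^5(\cK)=H^7(\cK)=0$. Also $\eta$ is injective on $H^6(\cK)=(\ZZ/45)\eta^3\oplus\FF_3\eta f$. So the connecting map kills $\tau_6$, and it kills $\tau_5$ because $\eta\tau_5=0$. We obtain an exact sequence
\[0\to H^*(\cK)\to H_K^*(Y)\to H^*(\cT)\to0.\]

The class $\tau_5$ has a unique lift, which has order $3$. Since $H^8(\cK)=\eta H^6(\cK)\oplus\FF_3f^2$, we can lift $\tau_6$ to a class $\tilde\tau_6$ with $\eta\tilde\tau_6\in\FF_3f^2$. Then $3\tilde\tau_6\in H^6(\cK)$ is killed by $\eta$, so it is zero. The sequence therefore splits over $R[f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{basechange} and \eqref{modr},
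\[C^*(U)\simeq C_K^*(Y)/(f,5\eta^3,\eta^4).\]

\emph{After inverting $3$.} Now $\cT\simeq0$, so we may replace $C_K^*(Y)$ by $\cK$. Both $3f$ and $45\eta^3$ are null on $\cN=\cA/(r,f,\eta^4,5\eta^3)$. Hence
\[C^*(U)\simeq\cN\oplus\cN[-3]\oplus\cN[-5]\oplus\cN[-8].\]
The cohomology of $\cN$ comes from the cokernel and kernel of $5\eta^3$ on $\ZZ[1/6][\eta]/(\eta^4)$. It is free of rank one in degrees $0,2,4,7,9,11$, it is $\ZZ/5$ in degree $6$, and it is zero otherwise. This gives the stated ranks and all torsion prime to $6$.

\emph{After localizing at $3$.} Put $\cN_m=C_K^*(Y)/(f,\eta^m)$ for $m=1,3$. Since $\eta^4$ is null on $\cN_3$,
\[C^*(U)\simeq\cN_3\oplus\cN_3[-7].\]
It suffices to show that the torsion of $H^*(\cN_3)$ is $\ZZ/3$ in each of the degrees $5,6,10,11$, and zero otherwise.

As above, $\cK/(f,\eta^m)$ has free cohomology, with Poincar\'e polynomial
\[(1+t^3)(1+t^5)(1+t^2+\dots+t^{2m-2}).\]
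The cohomology of $\cT/f$ is $\FF_3\tau_5\oplus\FF_3\tau_6$. So $\cT/(f,\eta^m)$ has finite cohomology, which for $m=3$ is $\FF_3$ in degrees $5,6,10,11$. A map from a finite group to a free module is zero, so we have exact sequences
\begin{equation}\label{ses}
0\to H^i(\cK/(f,\eta^m))\to H^i(\cN_m)\to H^i(\cT/(f,\eta^m))\to0.
\end{equation}
The torsion of the middle term injects into the right term. For $m=3$ we must show that it also surjects. In degrees $6$ and $11$ the left term is zero. In degree $5$ we use the image of the torsion class $\tau_5\in H^5_K(Y)$.

For degree $10$, the factorization $\eta^3=\eta^2\cdot\eta$ gives a map $(\cA/\eta)[-4]\to\cA/\eta^3$ compatible with the two boundary maps to $\cA[-5]$. It induces a commutative diagram
\[\begin{array}{ccccc}
H^6(\cN_1)&\longrightarrow&H^6(\cT/(f,\eta))&\longrightarrow&H^5(\cT/f)\\
\downarrow&&\downarrow&&\|\\
H^{10}(\cN_3)&\longrightarrow&H^{10}(\cT/(f,\eta^3))&\xrightarrow{\ \cong\ }&H^5(\cT/f).
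\end{array}\]
Both maps in the top row are onto, and $H^6(\cN_1)$ is finite by \eqref{ses}. So a torsion class of $H^{10}(\cN_3)$ maps to a generator of $H^{10}(\cT/(f,\eta^3))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
First take $k=\ZZ[1/30]$. Corollary \ref{stack} gives $H_G^*(U;k)=k[\eta]/(\eta^3)$. The $G$-equivariant version of $\Phi_k$ is split injective, by integration along the fiber. It follows that this map is an isomorphism and that $H_G^*(M;k)=k$.

Now consider the Serre spectral sequences of the principal $G$-bundles $M\to M_{hG}$ and $U\to U_{hG}$ over the Borel constructions. The first shows that $H^*(M;k)\cong H^*(G;k)$. Comparing the two shows that $\Phi_k$ is an isomorphism. The ring structure follows, and the case of any $\ZZ[1/30]$-algebra follows by extension of scalars.

Conversely, $\Phi_k$ is obtained by tensoring a map of perfect complexes over $\ZZ$ with $k$. If it is an isomorphism, the same is true over every residue field of $k$. So it suffices to rule out $\FF_2$, $\FF_3$ and $\FF_5$. By Theorem \ref{main}, the total dimensions of $H^*(U;\FF_3)$ and $H^*(U;\FF_5)$ are $40$ and $32$. Neither is divisible by $3$.

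Suppose finally that $\Phi_{\FF_2}$ is an isomorphism. Let $\Gamma=\ZZ/2$ act by complex conjugation, and write $H^*(B\Gamma;\FF_2)=\FF_2[u]$. The class $\eta$ lifts to the equivariant class $\tilde\eta=w_2(\mathcal O(1))$. This restricts to zero at each real point, since the fiber of $\mathcal O(1)$ there contains an invariant real line. Comparing spectral sequences over $B\Gamma$ shows that $1,\tilde\eta,\tilde\eta^2$ generate $H_\Gamma^*(U;\FF_2)$ over $H^*_\Gamma(M;\FF_2)$. The localization theorem says that restriction gives
\[H_\Gamma^*(U;\FF_2)[u^{-1}]\cong H^*(U(\RR);\FF_2)[u^{\pm1}].\]
So every locally constant function $U(\RR)\to\FF_2$ is constant on the fibers of $U(\RR)\to M(\RR)$.

However, a small smooth real perturbation $S$ of $w(x^2+y^2+z^2-w^2)=0$ has $S(\RR)\cong\RR\PP^2\sqcup S^2$. The map $U(\RR)\to M(\RR)$ is a fiber bundle, and its monodromy cannot exchange these two surfaces. They therefore lie in different components of $U(\RR)$, a contradiction.
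\end{proof}

\section{Equivariant cohomology of $Y$}\label{casework}

\subsection{Definitions and plan}

We use a version of Vassiliev's conical resolution \cite{Vas} in which convex combinations of singular points are replaced by measures. Cohomology means sheaf cohomology. Call a locally compact space \emph{negligible} if its $H_c^*$ vanishes. By base change, a space is negligible if it admits a map with negligible fibers.

For a compact set $Z\subset\PP^3$, let $\Meas(Z)$ be the space of finite positive measures on $Z$, including $0$, with the weak topology. It is locally compact, and total mass is a proper function on it. Put
\[\cX=\{(F,\mu)\in\Pi\times\Meas(\PP^3):\supp\mu\subset\Sing F\}.\]
Note that $p\notin\Sing F$. We filter $\cX=\cX_4$ by the following closed subsets:
\begin{itemize}
\item $\cX_0=\Pi$, where $\mu=0$;
\item $\cX_1$, where $\supp\mu$ has at most one point;
\item $\cX_2$, where $\supp\mu$ lies in a plane through $p$;
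\item $\cX_3$, where $\supp\mu$ lies in a plane.
\end{itemize}
The span of $\supp\mu$ varies continuously wherever its dimension is constant. Indeed, it is the image of the $\mu$-integral of the orthogonal projections onto the points of $\PP^3$.

For a locally compact $K$-space $\rho\colon Z\to\Pi$, define an $\cA$-module
\[D(Z)=\mathrm{RHom}_K(\mathrm R\rho_!R,R_\Pi)\]
using the equivariant derived category of $\Pi$ \cite{BL}. Write $\bH^*(Z)$ for its cohomology. This is equivariant Borel--Moore homology, graded by codimension in $\Pi$. Verdier duality on $\Pi$ and the K\"unneth map give the following standard properties.
\begin{enumerate}
\item[(D1)] $D$ is covariant for proper maps. A closed invariant subset $Z'\subset Z$ gives a triangle $D(Z')\to D(Z)\to D(Z\setminus Z')$. If $Z$ is negligible, then $D(Z)\simeq0$.
\item[(D2)] Suppose $Z$ is a bundle over a smooth $K$-variety $B\to\Pi$ of complex dimension $b$. Suppose $H_c^*$ of the fibers is concentrated in degree $d$, where it forms a local system $\mathcal L$ of rank one with monodromy $\pm1$. Then $\bH^i(Z)=H_K^{i-(32-2b-d)}(B;\mathcal L)$.
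\item[(D3)] There is a natural intersection product $D(Z)\otimes_\cA D(Z')\to D(Z\times_\Pi Z')$. For manifolds mapping transversely to $\Pi$, it is the cup product of the pulled back classes, up to sign.
\end{enumerate}

We write $\pm R$ for the sign local system on a space of unordered configurations. The space $\UConf_2(\CC^n)$ of unordered pairs is an oriented manifold homotopy equivalent to $\RR\PP^{2n-1}$. Since $2$ is invertible,
\begin{equation}\label{sign}
H_c^*(\UConf_2(\CC^n);\pm R)=0.
\end{equation}

Let $\Meas^\circ(Z)$ be the space of measures on $Z$ whose support has the same span as $Z$. The proof of the next lemma is a continuous form of the complementation argument of Bj\"orner and Walker \cite{BW}.

\begin{lemma}\label{fibers}
If $Z\ne\emptyset$, then $\Meas(Z)$ is negligible. If $Z$ is a smooth conic, or a smooth conic together with a point off its plane, then $\Meas^\circ(Z)$ is negligible. In the following cases $H_c^*(\Meas^\circ(Z))$ is a single copy of $R$, in degree $d$.
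\begin{center}
\begin{tabular}{lc}
\toprule
$Z$&$d$\\
\midrule
$n$ linearly independent points&$n$\\
a line&$4$\\
two distinct lines that meet&$7$\\
a plane&$9$\\
three concurrent lines, not coplanar&$10$\\
\bottomrule
\end{tabular}
\end{center}
Exchanging two of the points, or two of the lines, acts by $-1$.
\end{lemma}

\begin{proof}
Choose $o\in Z$. A closed set of measures that is stable under $\mu\mapsto\mu+t\delta_o$ for $t\ge0$ is negligible, since letting $t\to\infty$ contracts its one-point compactification. This applies to $\Meas(Z)$. It also applies to the set of $\mu$ for which $\supp\mu\cup\{o\}$ has smaller span than $Z$.

The difference of these two sets is the union of the open set $\Meas^\circ(Z)$ and the closed set $J$ of measures whose support spans a hyperplane of the span of $Z$ not containing $o$. Hence
\[H_c^i(\Meas^\circ(Z))\cong H_c^{i-1}(J).\]

For a line, $J=\CC\times\RR_{>0}$. For a plane, $J$ is a bundle over $\CC^2$ with fiber $\Meas^\circ(\PP^1)$. For $n=2$ or $3$ concurrent lines, take $o$ to be the common point; then $J=(\CC\times\RR_{>0})^n$, and a transposition reverses its orientation. For a conic, $J$ is an $\RR_{>0}^2$-bundle over $\UConf_2(\CC)$ with orientation system $\pm R$, so \eqref{sign} applies. For a conic and a point, take $o$ to be the point; then $J$ is $\Meas^\circ$ of the conic. Finally, for $n$ independent points, $\Meas^\circ(Z)=\RR_{>0}^n$.
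\end{proof}

The part of $\cX$ lying over singular cubics is thus negligible. Restriction to the open set $Y\subset\cX$ therefore gives
\[D(\cX)\simeq C_K^*(Y).\]
We will compute each $\bH^*(\cX_n\setminus\cX_{n-1})$, and then map $\cK$ to $D(\cX)$ by adding measures.

For $n\le3$, call $P_1,\dots,P_n$ \emph{independent} if $p,P_1,\dots,P_n$ are linearly independent. Taking these as coordinate points shows that the $1$-jets of a cubic at them can be prescribed freely. So the triples $(F,\{P_1,\dots,P_n\},\mu)$, with the $P_i$ independent and $\supp\mu=\{P_1,\dots,P_n\}\subset\Sing F$, form an $\RR_{>0}^n$-bundle $O_n$ over a smooth variety of dimension $16-n$. By projection from $p$, that variety is an iterated affine bundle over the space of unordered linearly independent $n$-tuples in $\PP W$. By (D2), $\bH^*(O_n)$ is the equivariant cohomology of this last space with coefficients $\pm R$, shifted up by $n$.

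\subsection{Case work}

Put
\[E=H_K^*(\PP W)=A[h]/(\psi(h)),\qquad\psi(h)=(h+\nu)(h^2+a_1h+a_2),\]
where $h=c_1(\mathcal O(1))$. Since $\cX_1\setminus\cX_0=O_1$, we have $\bH^*(\cX_1\setminus\cX_0)=E[-1]$. The following Euler class computation is of the kind used in \cite{GK}.

\begin{lemma}[One point]\label{one}
There is an $A$-basis $\xi_1,\xi_2,\xi_3$ of $E$, in degrees $0,2,4$, which the connecting map $\bH^*(\cX_1\setminus\cX_0)\to\bH^{*+1}(\cX_0)=A$ sends to $r$, $3f$ and $45\eta^3$.
\end{lemma}

\begin{proof}
Up to sign, the connecting map is the Gysin map of $I=\{(F,P):P\in\Sing F\}\to\Pi$. The variety $I\subset\Pi\times\PP^3$ is cut out transversely by the partial derivatives, which form a section of $\mathcal O(2)\otimes(\CC\oplus W)^*\otimes N$. The Euler class of this bundle is $2h\,\phi(h)$, where
\[\phi(h)=(2h+\nu)^3-a_1(2h+\nu)^2+a_2(2h+\nu).\]
Since $h$ is the class of $\PP W\subset\PP^3$, the Gysin map is $\xi\mapsto2\int_{\PP W}\xi\phi$. In $E$ we have $\phi=\phi-8\psi=\rho_1h^2+\rho_2h+\rho_3$, where by \eqref{modr}
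\begin{align*}
\rho_1&=4\nu-12a_1=16r,\\
\rho_2&=6\nu^2-12a_1\nu-6a_2\equiv-6f\pmod r,\\
\rho_3&=\nu^3-a_1\nu^2-7a_2\nu\equiv-45\eta^3-21\eta f\pmod r.
\end{align*}
The basis dual to $h^2,h,1$ under $\int_{\PP W}$ maps to $2\rho_1,2\rho_2,2\rho_3$. A triangular change of basis with units on the diagonal gives the result.
\end{proof}

\begin{lemma}[Planes through $p$]\label{two}
Let $O_2'$ be the closed subset of $\cX_2\setminus\cX_1$ where the support has two points. The maps
\[D(\cX_2\setminus\cX_1)\leftarrow D(O_2')\to D(O_2)\]
are equivalences. The transfers of the classes $\xi_i\times\xi_j$ with $i<j$ form an $A$-basis of $\bH^*(O_2)$.
\end{lemma}

\begin{proof}
We show that the remaining loci are negligible.

\emph{Two points on a line $L$ through $p$.} A cubic singular at both points contains $L$, so $L\subset\Theta$. The group $G_0$ is transitive on such configurations, so the admissible $F$ form an affine bundle over them. For fixed $L$, the pair varies in $\UConf_2(L\setminus p)=\UConf_2(\CC)$. Apply \eqref{sign}.

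\emph{At least three points, spanning a line $L$.} The partial derivatives are quadrics, so $L\subset\Sing F$. The fiber over $(F,L)$ consists of the measures on $\PP^1$ with at least three points of support. This is homeomorphic to $\Meas^\circ$ of a smooth conic, which is negligible.

\emph{Support spanning a plane $\Lambda\ni p$, with $F|_\Lambda\ne0$.} A plane cubic singular at three non-collinear points is a triangle, and the support is its set of vertices. The point $p$ is not a vertex, so it lies on a unique side $L$. Then $L\subset\Theta$, and the opposite vertex $P$ is not in $\Theta$. Conversely, $P\notin\Theta$ forces $F|_\Lambda\ne0$. Again $G_0$ is transitive on these configurations, so the admissible $F$ form an affine bundle over them. For fixed $(L,P)$, the other two vertices vary in $\UConf_2(L\setminus p)$. Apply \eqref{sign}.

\emph{Support spanning a plane $\Lambda\ni p$, with $F|_\Lambda=0$.} Here $\Lambda=\Theta$ and $F=xq$ for a quadric $q$. The set $\Sing F\cap\Theta$ is the conic $q|_\Theta=0$, which misses $p$. A double line does not span $\Theta$, and a smooth conic has negligible fiber. The $F$ for which the conic is a pair of lines form an affine bundle over $\UConf_2(\CC^2)$, since the lines of $\Theta$ missing $p$ form a $\CC^2$. By Lemma \ref{fibers} the fibers give the system $\pm R$, so \eqref{sign} applies.

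For the last assertion, the equivariant cohomology of $\PP W\times\PP W$ minus the diagonal is the quotient of $E\otimes_AE$ by the Gysin image of the diagonal. That image consists of symmetric classes. So the anti-invariant part of the quotient is $\bigwedge^2_AE$.
\end{proof}

\begin{lemma}[Planes missing $p$]\label{three}
The module $\bH^*(\cX_3\setminus\cX_2)$ has submodules
\[0=B_0\subset B_1\subset B_2\subset B_3\subset B_4=\bH^*(\cX_3\setminus\cX_2)\]
whose successive quotients are cyclic, as follows.
\begin{center}
\begin{tabular}{lcccc}
\toprule
$j$&$1$&$2$&$3$&$4$\\
\midrule
$B_j/B_{j-1}$&$A$&$A/(a_2(\nu-a_1))$&$A/(a_1)$&$A/(3,a_1,\nu)$\\
degree of generator&$17$&$11$&$9$&$5$\\
\bottomrule
\end{tabular}
\end{center}
The quotient $B_4/B_2$ is $\bH^*$ of an open subset of $O_3$, and $B_3/B_2$ is generated by the restriction of the transfer of $\xi_1\times\xi_2\times\xi_3$.
\end{lemma}

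\begin{proof}
The support spans a plane missing $p$. The substitutions $w\mapsto w+m$ with $m\in W^*$ preserve $\Pi$ and permute these planes simply transitively. So $\cX_3\setminus\cX_2$ is, equivariantly, the product of $W^*$ with the locus where the plane is $\PP W$. On that plane, $\Sing F$ is defined by $F_2=0$ and $dF_3=0$. If $F_3=0$ and $F_2$ has rank $3$ or $1$, the fiber is negligible or empty. Three strata remain. We list them from closed to open.

\emph{The stratum $F_2=F_3=0$.} Here (D2) applies with $b=3$ and $d=9$. It gives a free module on a generator of degree $17$.

\emph{The stratum where $F_3=0$ and $F_2$ has rank $2$.} Here $b=8$ and $d=7$, so the shift is $9$, and $\mathcal L=\pm R$. The forms $F_2$ make up a $\CC^\times$-bundle over the space of unordered pairs of lines in $\PP W$. Taking the intersection point maps that space to $\PP W$, with fiber $\UConf_2(\PP^1)\simeq\RR\PP^2$. So its equivariant cohomology with coefficients $\pm R$ is $E[-2]$.

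Up to a line bundle of order $2$, the line spanned by $F_2$ is $\bigwedge^2(W/\mathcal O(-1))^*\otimes N$. Its Euler class is $-(h+a_1)$. This acts injectively on $E$, with cokernel $A/(\psi(-a_1))=A/(a_2(\nu-a_1))$. By the Gysin sequence we obtain this module, generated in degree $11$.

\emph{The stratum $F_3\ne0$.} Here $F_3$ is a triangle and the support is its set of vertices, so the stratum is open in $O_3$. Let $\Tri$ be the space of triangles in $\PP W$. The forms $F_3$ make up a $\CC^\times$-bundle over $\Tri$ with Euler class $\nu-c_1(W)=-a_1$, and the remaining data form affine bundles. We claim that
\begin{equation}\label{tri}
H_K^*(\Tri;\pm R)=A\,\delta\oplus A/(3,a_1+\nu)\,\tau,
\end{equation}
where $\deg\tau=2$ and $\delta$ is the transfer of $1\times h\times h^2$, of degree $6$. Since $a_1$ acts injectively on \eqref{tri}, the stratum then contributes $A/(a_1)\oplus A/(3,a_1,\nu)$, with generators in degrees $9$ and $5$. The transfer is alternating and multilinear, so the transfer of $\xi_1\times\xi_2\times\xi_3$ is a unit times $\delta$.

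To prove the claim, write $\Tri=\GL(W)/(\CC^\times\wr\fS_3)$ and $c_i=c_i(W)$. By Nakaoka's formula for wreath products \cite{Nak}, the $\GL(W)$-equivariant cohomology is additively
\[H^*(\fS_3;R[\chi_1,\chi_2,\chi_3]\otimes\mathrm{sgn}),\qquad\deg\chi_i=2.\]
Decompose the polynomial ring into orbits of monomials.
\begin{itemize}
\item The free orbits give the alternating polynomials. Since $\delta$ restricts on the torus to the Vandermonde determinant up to sign, these account for a free summand $R[c_1,c_2,c_3]\delta$.
\item The orbits with stabilizer $\fS_2$ give nothing.
\item Each monomial $(\chi_1\chi_2\chi_3)^m$ gives a shifted copy of $H^*(\fS_3;\pm R)$, which is $\FF_3$ in degrees $2,6,10,\dots$ and zero otherwise.
\end{itemize}
So the torsion is an $\FF_3$-vector space with Hilbert series $t^2/((1-t^4)(1-t^6))$. Let $\tau$ be its generator in degree $2$, pulled back from $\fS_3$. Restrict to the subgroup $\CC^\times\times\ZZ/3$ of scalars and cyclic permutations, and reduce modulo $3$. The Chern roots of $W$ become $\chi,\chi+u,\chi-u$, so
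\[\tau\mapsto\pm u,\qquad c_1\mapsto0,\qquad c_2\mapsto-u^2,\qquad c_3\mapsto\chi^3-\chi u^2.\]
Thus $\tau$ generates a free $\FF_3[c_2,c_3]$-module on which restriction is injective. By the Hilbert series this module is all of the torsion, and hence $c_1\tau=0$. Extending scalars to $A$, which is valid by Leray--Hirsch because $\GL(W)/K\simeq\PP^2$, proves \eqref{tri}.

All three strata contribute only in odd degrees. The long exact sequences therefore break into short ones, and these give the filtration.
\end{proof}

\begin{lemma}[Supports spanning $\PP^3$]\label{four}
$\bH^*(\cX\setminus\cX_3)\cong A/(3,a_1,\nu)$, generated in degree $6$.
\end{lemma}

\begin{proof}
A cubic singular at the four coordinate points has the form
\[F=\sum_{i=1}^4\lambda_i\prod_{j\ne i}x_j.\]
If exactly three $\lambda_i$ are non-zero, then $\Sing F$ is a smooth conic and a point off its plane, so the fiber is negligible. If one or two are non-zero, $F$ is a product of three independent linear forms. One of them is $x$, and the other two cut out distinct lines in $\Theta$ missing $p$. Such $F$ form an affine bundle over $\UConf_2(\CC^2)$, and this locus is negligible by Lemma \ref{fibers} and \eqref{sign}.

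In the remaining case $F$ is projectively equivalent to the Cayley cubic $S$, given by $\lambda_i=1$. This surface has exactly four singular points, and its projective automorphism group is $\fS_4$. These $F$ form a smooth variety of dimension $12$. Passing from $K$ to $G$ as in Section \ref{incidence}, (D2) gives
\[\bH^i(\cX\setminus\cX_3)=H^{i-4}_{\fS_4}(S_{\rm sm};\pm R),\]
where $S_{\rm sm}$ is the smooth locus.

The surface $S_{\rm sm}$ is the union of the six open edges of the coordinate tetrahedron and the open set $S^\circ$ where all $x_i\ne0$. Each edge is fixed pointwise by a transposition, so the edges contribute nothing. In the coordinates $y_i=1/x_i$, the set $S^\circ$ is the complement of four general lines in the plane $\sum y_i=0$. Its reduced cohomology consists of $H^1=V$ and $H^2=\bigwedge^2V\cong V\otimes\mathrm{sgn}$, where $R^4=R\oplus V$ is the permutation module.

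Since $\fS_4=(\ZZ/2)^2\rtimes\fS_3$, restriction from $\fS_4$ to $\fS_3$ is an isomorphism on cohomology with coefficients $R$ or $\pm R$. By Shapiro's lemma, $V$ and $V\otimes\mathrm{sgn}$ therefore have no $\fS_4$-cohomology. So restriction to the point $y=(1,1,1,-3)$, whose stabilizer is $\fS_3$, gives
\[H^*_{\fS_4}(S_{\rm sm};\pm R)\cong H^*(\fS_3;\pm R)=u\,\FF_3[u^2],\qquad\deg u=2.\]
The tangent plane at this point is the standard representation of $\fS_3$, so $a_2$ acts as $-u^2$. The classes $a_1$ and $\nu$ act by zero for degree reasons.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $(r_1,r_2,r_3)=(r,3f,45\eta^3)$. By Lemma \ref{one}, each $\xi_i$ gives a map $\cA/r_i\to D(\cX_1)$ extending the identity of $\cA=D(\cX_0)$. Addition of measures is a proper map $\cX_1\times_\Pi\cX_1\times_\Pi\cX_1\to\cX$. Using (D3) we obtain
\[\cK=\bigotimes_{i=1}^3\cA/r_i\longrightarrow D(\cX_1\times_\Pi\cX_1\times_\Pi\cX_1)\longrightarrow D(\cX)\simeq C_K^*(Y).\]
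This map sends $1$ to $1$. Let $\cT$ be its cone.

Filter $\cK$ by Koszul degree, and filter the triple product by the number of non-zero measures. A sum of $n$ point masses lies in $\cX_n$, so both maps are filtered. The $n$th graded piece of $\cK$ is free on the $n$-element subsets $\{i_1,\dots,i_n\}$ of $\{1,2,3\}$. Over $O_n$, the $n$-fold fiber product of $O_1$ is transverse, and addition is the $\fS_n$-covering that orders the points. Hence the image of the corresponding generator restricts on $O_n$ to the transfer of $\xi_{i_1}\times\dots\times\xi_{i_n}$, up to sign.

By Lemmas \ref{one} and \ref{two}, the map is therefore an equivalence on the graded pieces $n\le2$. We are left with a triangle
\begin{equation}\label{last}
\cT_3\to\cT\to D(\cX\setminus\cX_3),
\end{equation}
where $\cT_3$ is the cone of a map $\cA[-9]\to D(\cX_3\setminus\cX_2)$. Let $\theta\colon A\to B_4$ be the induced map on cohomology. By Lemma \ref{three}, $\theta(1)$ lies in $B_3$ and generates $B_3/B_2$.

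The element $r$ kills $H^*(\cK)$. It therefore kills $1\in H_K^*(Y)$, and so all of $H_K^*(Y)$. It also kills $\bH^*(\cX\setminus\cX_3)$, by Lemma \ref{four}. It follows that $r^3$ kills $H^*(\cT_3)$, and hence the kernel and cokernel of $\theta$. In particular $\theta$ is injective. We claim that $\theta(A)=B_3$.

Since $\theta^{-1}(B_2)=a_1A$, we have $B_3/\theta(A)\cong B_2/\theta(a_1A)$, and this module is killed by $r^3$. The element $\theta(a_1)\in B_2$ has degree $11$, so it is $\lambda$ times the generator in that degree, for some $\lambda\in R$. Then $A/(\lambda,a_2)$ is a quotient of $B_2/\theta(a_1A)$. But $r=(\nu-3a_1)/4$ is not nilpotent in $\FF_\ell[a_1,\nu]$ for any odd prime $\ell$. So $\lambda$ is a unit.

Consequently $\theta(a_1A)$ surjects onto $B_2/B_1$ and meets $B_1$ in the submodule generated by $\theta(a_1a_2(\nu-a_1))$. This element has degree $17$, so it is $\lambda'$ times the generator of $B_1\cong A$, for some $\lambda'\in R$. Thus $B_3/\theta(A)\cong A/(\lambda')$. As this is killed by $r^3$, the scalar $\lambda'$ is also a unit. This proves the claim.

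We conclude that $H^*(\cT_3)=B_4/B_3=A/(3,a_1,\nu)$, generated in degree $5$. It lies in degrees $1$ modulo $4$, while the third term of \eqref{last} has cohomology in degrees $2$ modulo $4$. The connecting map raises degree by one, so it vanishes. The resulting extension of $A$-modules splits by parity of degree. Finally, $A/(3,a_1,\nu)=\FF_3[f]$, with $\eta$ and $\nu$ acting by zero.
\end{proof}

\end{document}
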